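\documentclass[12pt,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Oi}{O_{\infty}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Multipole moments at all orders in higher-curvature gravity, and black holes without no-hair relations in degenerate $f(R)$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing definitions of multipole moments in higher-curvature gravity assume that the metric is suitably regular at infinity, for instance that it admits asymptotically Cartesian and mass-centred (ACMC) coordinates. We derive this regularity from the field equations. In any covariant theory whose equations reduce to Einstein's at lowest order in curvature and derivatives, every stationary, asymptotically flat solution has an ACMC expansion to all orders, without logarithms. Its mass and current moments are unambiguous and determine it to all orders in $1/r$. No further symmetry and no expansion in spin or coupling is used. The result extends to massless scalar and Maxwell fields, and implies that the moments are invariant under field redefinitions. The hypothesis on the theory cannot be dropped. In the $f(R)$ theories with $f(0)=f'(0)=0$, for which a Kerr-Newman no-hair relation has been proposed, we construct exact black holes with any prescribed infinite sequence of moments of positive mass. They coincide with a Kerr-Newman spacetime out to any chosen radius.
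\end{abstract}

\maketitle

\section{Introduction}

The field far from an isolated body is summarised by its multipole moments. For stationary vacuum solutions of general relativity (GR), Geroch \cite{geroch} and Hansen \cite{hansen} defined the moments through a conformal completion. Thorne \cite{thorne} read them from the metric in asymptotically Cartesian and mass-centred (ACMC) coordinates, and G\"ursel \cite{gursel} proved the two definitions equivalent. Simon and Beig \cite{simonbeig} showed that a stationary vacuum field has an expansion to all orders in $1/r$, determined by freely specifiable moments. There are extensions to Einstein-Maxwell \cite{simon} and scalar-tensor \cite{papsot} theories.

Suvorov and Melatos \cite{sm} proposed a version of the Geroch-Hansen construction for higher-curvature gravity, in which a one-form is added to the twist to make it closed. The most general treatment to date is due to Mayerson \cite{mayerson}. He fixed the ambiguity in this one-form and recovered Thorne's moments, under the assumptions that the conformal completion is smooth and that ACMC coordinates exist. Such coordinates have been found for particular black holes, at leading order in the couplings \cite{cano,ma,kerrsen}. To our knowledge there is no general existence theorem. Ma, Pang and L\"u \cite{ma} point out that a general proof of invariance under field redefinitions is also missing, and van Voorthuizen \cite{voort} asks whether moments characterise the far field of more general nonvacuum spacetimes.

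A related question concerns no-hair relations. The Kerr-Newman metric solves the vacuum equations of every $f(R)$ theory with $f(0)=f'(0)=0$; we call these theories \emph{degenerate}. It was suggested in \cite{sm} that their black holes might obey a no-hair relation with finitely many parameters, which could be tested with quasi-periodic oscillations (QPOs) along the lines of \cite{johpsa}. Large families of spherical, slowly rotating, and Kerr-Schild metrics have since been found in related models \cite{xavier,sunny}. That work does not determine which moments an asymptotically flat black hole can have.

We address both questions. Theorem~\ref{th:main} shows that, if Einstein's equations are the leading part of the field equations, then all moments exist and determine the metric to all orders in $1/r$. Theorem~\ref{th:hair} shows that in the degenerate theories every sequence of moments with positive mass belongs to an exact black hole. The first proof combines Thorne's comparison of angular and radial orders (see also \cite{bd}) with an iteration of the kind used in \cite{simonbeig}. The second is a gluing argument in the spirit of \cite{corvino,acr}.

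In \S II we define the moments without reference to field equations. In \S III we prove that they exist in higher-curvature gravity. The degenerate theories are treated in \S IV and the consequences for QPOs in \S V. The scope of the results is discussed in \S VI.

\section{Moments of stationary spacetimes}

\subsection{Definitions}

We use the signature $(-,+,+,+)$. A \emph{chart} is a coordinate system $(t,x)$ on a region $r=|x|>r_0$ in which the timelike Killing vector is $\partial_t$. All fields are smooth and independent of $t$, and $r_0$ may be increased whenever necessary. We write $T=\Oi(r^{-b})$ if the Cartesian components obey $\partial^kT=O(r^{-b-k})$ for every $k\ge0$, and $T=\Oi(r^{-\infty})$ if this holds for every $b$. The metric is \emph{asymptotically flat} if, in some chart,
\begin{equation}\label{eq:af}
h\equiv g-\eta=\Oi(r^{-\epsilon})\quad\text{for some }\epsilon>0 .
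\end{equation}
This allows Yukawa tails $e^{-mr}/r$, but not undamped oscillations such as $\cos(mr)/r$.

We use two standard facts.
\begin{itemize}
\item \emph{Asymptotic summation} (\cite{hormander}, Proposition 18.1.3). If $T_j=\Oi(r^{-b_j})$ and $b_j$ increases to infinity, there is a field $T$ with $T-\sum_{j<k}T_j=\Oi(r^{-b_k})$ for all $k$. We write $T\sim\sum T_j$. Smooth dependence on parameters in a compact set can be retained.
\item \emph{Poisson's equation} (\cite{meyers}, with interior elliptic estimates). If $b$ is not an integer and $S=\Oi(r^{-b-2})$, then $\Delta u=S$ has a solution $u=\Oi(r^{-b})$.
\end{itemize}

A tensor field has \emph{order} $n$ if its components are homogeneous of degree $-n$. Rotations, acting on points and indices together, split such fields into tensor spherical harmonics. We call the total angular momentum of a harmonic its \emph{spin}. For given tensor type and order, the fields of bounded spin form a finite-dimensional space. Define
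\begin{equation}
\F^q=\Big\{T\sim\sum_{n\ge q}T_n:\ T_n\text{ has order }n\text{ and spins at most }n-q\Big\},
\end{equation}
where $n$ runs over integers. Differentiation raises the order by one and commutes with rotations. In a product the orders add, and the spins are at most the sum of those of the factors. Hence
\begin{equation}\label{eq:alg}
\partial\F^q\subset\F^{q+1},\qquad \F^q\otimes\F^{q'}\subset\F^{q+q'} .
\end{equation}
Contractions preserve $\F^q$. So do translations, because $c\cdot\partial$ raises the order by one and the spin by at most one.

A chart is \emph{multipolar} if $h\in\F^1$. In substance this is Thorne's ACMC-$\infty$ condition, stated for tensor harmonics and before mass centring; compare equation (3.4) of \cite{cano}. In a multipolar chart put $(A_n)_i=(h_n)_{0i}$ and define
\begin{equation}\label{eq:moments}
U_n=\Big[\tfrac12(h_n)_{00}\Big]_{\text{spin }n-1},\qquad
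W_n=\Big[-\tfrac{1}{2n}\,x\cdot\curl A_n\Big]_{\text{spin }n-1}.
\end{equation}
These harmonic functions are the mass and current moments of degree $\ell=n-1$. We have $U_1=M/r$, and $W_1=0$ by Stokes' theorem. For an axisymmetric metric we write
\begin{equation}
U_{\ell+1}+iW_{\ell+1}=(M_\ell+iJ_\ell)\,r^{-\ell-1}P_\ell(\cos\theta).
\end{equation}
Up to normalisation these are Thorne's moments. Terms of $h$ that lie in $\F^2$ do not contribute to them, and no twist potential is needed.

Let $(\K\xi)_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Call $\xi$, and the coordinate change $x^\mu\mapsto x^\mu+\xi^\mu(x)$, \emph{admissible} if $\xi^i\in\F^0$ and $d\xi^0\in\F^1$. By Taylor's theorem and \eqref{eq:alg}, an admissible change adds to $h\in\F^1$ the term $\K\xi\in\F^1$ and an element of $\F^2$. Since $(\K\xi)_{00}=0$ and $(\K\xi)_{0i}$ is a gradient, the new chart is multipolar and has the same moments.

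\subsection{Linear fields}

The linearised Ricci operator is
\begin{equation}\label{eq:L}
(\Lin h)_{\mu\nu}=-\tfrac12\Delta h_{\mu\nu}+\partial_{(\mu}V_{\nu)},\qquad
V_\nu[h]=\partial^\mu h_{\mu\nu}-\tfrac12\partial_\nu h^\mu{}_\mu .
\end{equation}
We have $\Lin\K\xi=0$ and $V[\K\xi]=\Delta\xi$. The linearised Bianchi identity reads $V[\Lin h]=0$. For harmonic functions $U,W$ of order $n$, let $\m[U,W]$ be the tensor
\begin{equation}\label{eq:m}
\m_{00}=2U,\qquad \m_{ij}=2U\delta_{ij},\qquad \m_{0i}=\frac{2}{n-1}(x\times\nabla W)_i ,
\end{equation}
where $W$ and $\m_{0i}$ are set to zero if $n=1$. The curl of $\m_{0i}$ is $2\nabla W$, and $\Lin\m=0$. For $n\ge1$ the moments of $\m[U,W]$ are $U$ and $W$. The next two statements are proved in Appendix A.

\begin{lemma}\label{lem:ker}
Let $X$ have integer order $n\neq0$ and satisfy $\Lin X=0$. Then $X=\m[U,W]+\K\xi$, with $U,W$ harmonic of order $n$. If $n\ne1$, then $\xi$ has order $n-1$. If $n=1$, then $\xi$ is a field of order zero plus a constant vector times $\log r$. If $n\ge1$ and $X$ has spins at most $n-1$, then $\xi$ can be chosen admissible.
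\end{lemma}

\begin{lemma}\label{lem:solve}
Let $n\ge2$. Let the symmetric tensor $S$ have order $n+2$ and spins at most $n-2$, and suppose that $V[S]=0$. Then $S=\Lin u$ for some $u$ of order $n$ with spins at most $n-2$.
\end{lemma}

Lemma~\ref{lem:solve} is the reason that no logarithms appear below.

\subsection{Independence of the chart}

The following holds in any theory and is proved in Appendix B. Its vacuum form is due to Thorne \cite{thorne}.

\begin{proposition}\label{pr:unique}
Two multipolar charts for the same asymptotic region give the same moments, after a Euclidean motion of one of them. If $M\ne0$, the origin can be chosen so that $U_2=0$, and the moments are then unique up to an orthogonal transformation.
\end{proposition}

We avoid a smooth conformal completion because it need not exist. Let $\lambda=-g_{00}$, let $\gamma$ be $\lambda$ times the metric of the orbit space, and let $\Phi=(1-\lambda^2)/(4\lambda)$ be Hansen's static mass potential. If $\Omega^2\gamma$ and $\Omega^{-1/2}\Phi$ are smooth at infinity and $M\ne0$, then $\Phi^4\gamma$ is a smooth metric there. Its scalar curvature $\Phi^{-5}(R_\gamma-8\Delta_\gamma)\Phi$ is then bounded. For the Reissner-Nordstr\"om metric, with $\lambda=1-2M/r+\rho/r^2$ and $u=r-M$,
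\begin{equation}
\gamma=du^2+(u^2-M^2+\rho)\,g_{S^2},\qquad \Phi=\frac Mu-\frac{\rho}{2u^2}+\Oi(u^{-3}),
\end{equation}
where $g_{S^2}$ is the round metric. The curvature therefore grows like $8\rho u/M^5$. In Einstein-Maxwell theory one corrects $\Phi$ with the electric potential \cite{simon}, but a purely metric theory has no such field. This metric does have a multipolar chart (\S IV A).

\section{Non-Einstein gravity}

\subsection{Definitions}

Call a metric theory \emph{regular} if its vacuum equations can be written as
\begin{equation}\label{eq:fe}
R_{\mu\nu}=\mathcal H_{\mu\nu}(g,\mathrm{Riem},\nabla\mathrm{Riem},\dots,\nabla^k\mathrm{Riem}).
\end{equation}
Here $\mathcal H$ is covariant and smooth near zero curvature. Its Taylor series there has no constant term and no term linear in the undifferentiated curvature. The volume form may appear, so parity violation is allowed.

Every smooth Lagrangian of the form $R$ plus terms at least quadratic in the curvature and its derivatives gives a regular theory, which we call \emph{Lagrangian}. Examples are $f(R)$ gravity with $f$ smooth and $f(0)=0\neq f'(0)$, quadratic gravity, and every finite truncation of the gravitational effective action. The couplings need not be small.

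In a chart, \eqref{eq:fe} becomes
\begin{equation}\label{eq:LN}
\Lin h=\N(h),
\end{equation}
where $\N$ is a smooth function of $h$ and finitely many of its derivatives, and commutes with rotations. By Taylor's formula, $\N$ is a finite sum of terms of the types
\begin{equation}\label{eq:types}
h\,\partial^2h,\qquad \partial^ih\,\partial^jh\quad(i,j\ge1),\qquad \partial^ih\quad(i\ge3),
\end{equation}
each multiplied by a smooth function of $h$ and its derivatives. If $h\in\F^1$, each type lies in $\F^4$ by \eqref{eq:alg}. Expanding $\N$ in its Taylor series gives
\begin{equation}\label{eq:N1}
h\in\F^1\ \Longrightarrow\ \N(h)\in\F^4 .
\end{equation}
If instead $h=\Oi(r^{-\epsilon})$ and $e=\Oi(r^{-b})$, with $0<\epsilon\le1$ and $b\ge\epsilon$, inspection of \eqref{eq:types} gives
\begin{equation}\label{eq:N2}
\N(h+e)-\N(h)=\Oi(r^{-b-2-\epsilon}).
\end{equation}
Although $\N$ contains more derivatives than $\Lin$, the classes $\Oi$ control all derivatives at once. We shall therefore never invert the higher-derivative operator, and need no assumption on its type.

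\subsection{Moments}

\begin{theorem}\label{th:main}
Consider a regular theory.

(a) Every stationary, asymptotically flat solution has a multipolar chart, in which
\begin{equation}\label{eq:normal}
h\sim\sum_{n\ge1}\big(\m[U_n,W_n]+u_n\big).
\end{equation}
Here $u_1=0$, and $u_n$ has order $n$ and spins at most $n-2$.

(b) Two solutions with the same moments differ by $\Oi(r^{-\infty})$ in suitable charts.

(c) If the theory is Lagrangian, every sequence of moments (with $W_1=0$) belongs to a metric of the form \eqref{eq:normal} that satisfies the field equations up to $\Oi(r^{-\infty})$.
\end{theorem}

\emph{Proof of (a).} Decrease $\epsilon$ in \eqref{eq:af} so that it is irrational and less than one. We show by induction on $b=\epsilon,2\epsilon,\dots$ that there is a chart in which
\begin{equation}\label{eq:ind}
h=h_<+e,\qquad h_<=\sum_{1\le n<b}\big(\m[U_n,W_n]+u_n\big),\qquad e=\Oi(r^{-b}).
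\end{equation}
The case $b=\epsilon$ is \eqref{eq:af}. Assume \eqref{eq:ind} and put $b'=b+\epsilon$. The interval $(b,b')$ contains at most one integer $n$. If it contains none, the terms $S$, $u_n$ and $X$ below are absent.

Equations \eqref{eq:LN} and \eqref{eq:N2} give
\begin{equation}
\Lin e=\N(h_<)-\Lin h_<+\Oi(r^{-b'-2}).
\end{equation}
The first term on the right is in $\F^4$ by \eqref{eq:N1}. So is the second, because $\Lin\m=0$ and the remaining terms of $h_<$ lie in $\F^2$. The left side is $\Oi(r^{-b-2})$, so all terms of order less than $b+2$ cancel. Thus
\begin{equation}
\Lin e=S+\Oi(r^{-b'-2}),
\end{equation}
where $S$ has order $n+2$ and spins at most $n-2$. In particular $S=0$ if $n=1$. The Bianchi identity gives $V[S]=\Oi(r^{-b'-3})$, and hence $V[S]=0$ by homogeneity. Lemma~\ref{lem:solve} provides $u_n$ with $\Lin u_n=S$.

Next solve $\Delta\xi_1=V[e-u_n]$ with $\xi_1=\Oi(r^{1-b})$, and put $e'=e-u_n-\K\xi_1$. Then $V[e']=0$, so $\Delta e'=\Oi(r^{-b'-2})$ by \eqref{eq:L}. Solving Poisson's equation again shows that $e'$ is harmonic up to $\Oi(r^{-b'})$. The harmonic part is $O(r^{-b})$, and its expansion in solid harmonics gives
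\begin{equation}
e'=X+\Oi(r^{-b'})
\end{equation}
with $X$ of order $n$. Since $\Lin X=\Oi(r^{-b'-2})$, homogeneity forces $\Lin X=0$. By Lemma~\ref{lem:ker}, $X=\m[U_n,W_n]+\K\xi_2$. We have $\xi_2=\Oi(r^{1-b})$ because $b<n$, and this includes the logarithmic case. With $\xi=\xi_1+\xi_2$,
\begin{equation}
e=\m[U_n,W_n]+u_n+\K\xi+\Oi(r^{-b'}).
\end{equation}
Pull the metric back by $x^\mu\mapsto x^\mu-\xi^\mu$. This is a change of chart for large $r$, since $\partial\xi\to0$. It subtracts $\K\xi$ from $h$, with errors of the types $\xi\,\partial h$, $h\,\partial\xi$ and $\partial\xi\,\partial\xi$. All of these are $\Oi(r^{-b'})$, which proves \eqref{eq:ind} for $b'$.

Let $\psi_b$ be the composite coordinate change that leads to \eqref{eq:ind}. Then $\psi_{b+\epsilon}-\psi_b=\Oi(r^{1-b})$. Asymptotic summation gives a single change $\psi$ with $\psi-\psi_b=\Oi(r^{1-b})$ for every $b$. Hence $\psi^*g-\psi_b^*g=\Oi(r^{-b})$, and $\psi^*g$ has the expansion \eqref{eq:normal}.

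\emph{Proof of (b).} Let $h,h'\in\F^1$ be solutions with equal moments. Suppose that $h-h'=\Oi(r^{-n})$, which is true for $n=1$. Equation \eqref{eq:N2} with $\epsilon=1$ gives $\Lin(h_n-h'_n)=0$. By Lemma~\ref{lem:ker} and equality of the moments, $h_n-h_n'=\K\xi$ with $\xi$ admissible. Applying this change to the second metric preserves its moments and makes $h-h'=\Oi(r^{-n-1})$. Iterate, and sum the changes as in (a).

\emph{Proof of (c).} Suppose that the terms of order less than $n$ have been chosen, and that their sum obeys $\N(h_<)-\Lin h_<=\Oi(r^{-n-2})$. This error lies in $\F^4$, so its term $S$ of order $n+2$ has spins at most $n-2$. Up to sign, the error is the trace reverse of the Euler-Lagrange tensor, which is divergence-free for every metric. The leading term of that identity is $V[S]=0$. Choose $u_n$ by Lemma~\ref{lem:solve} and add $\m[U_n,W_n]+u_n$, with the prescribed moments. By \eqref{eq:N2} the error becomes $\Oi(r^{-n-3})$. Asymptotic summation completes the proof. \hfill$\square$

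\subsection{Comparison with GR}

Let $g$ solve a Lagrangian theory. Apply part (c) to GR to obtain a metric $g_{\rm GR}$ with the same moments and with Ricci tensor $\Oi(r^{-\infty})$. If $\mathcal H[g_{\rm GR}]=\Oi(r^{-N-2})$, the induction in (b) applies to $g$ and $g_{\rm GR}$ for all $n<N$.

We can always take $N=6$, by the counting familiar from effective field theory \cite{endlich}. Up to topological terms and divergences, the four-derivative part of the Lagrangian is a combination of $R^2$ and $R_{\mu\nu}R^{\mu\nu}$. Every term in its variation contains the Ricci tensor. The remaining terms of $\mathcal H$ have at least six derivatives, so those at least quadratic in the curvature are $\Oi(r^{-8})$. Those linear in the curvature reduce to derivatives of the Ricci tensor by the Bianchi identities, up to quadratic terms. For $f(R)$ gravity every term of $\mathcal H$ contains $R$, so $N$ is arbitrary. In suitable charts, therefore,
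\begin{equation}\label{eq:gr}
g-g_{\rm GR}=
\begin{cases}
\Oi(r^{-6})&\text{in every Lagrangian theory},\\
\Oi(r^{-\infty})&\text{in every regular $f(R)$ theory}.
\end{cases}
\end{equation}

\subsection{Matter fields and field redefinitions}

Add finitely many stationary scalars $\varphi$ and Maxwell potentials $\mathcal A_\mu$, all $\Oi(r^{-\epsilon})$. Give them canonical kinetic terms, and allow smooth covariant interactions built from $\varphi$, $F=d\mathcal A$, the curvature and their derivatives. We require each interaction, expanded in $(h,\varphi,\mathcal A)$, either to have at least three derivatives, or to have two derivatives and be at least cubic. This covers, in the Einstein frame and without a scalar potential, scalar-Gauss-Bonnet gravity, dynamical Chern-Simons gravity and higher-derivative Einstein-Maxwell theory.

The field equations again have the form \eqref{eq:LN}, with $h$ in \eqref{eq:types} standing for any of the fields. The new linear operators are $\Delta\varphi$, $\Delta\mathcal A_0$ and $\curl\curl\mathcal A$. By \eqref{eq:blocks}, these are copies of the $h_{00}$ and $h_{0i}$ blocks of $\Lin$, and gauge transformations act on $\mathcal A_i$ as $\xi_0$ acts on $h_{0i}$. Both lemmas therefore apply. Coordinate changes affect the new fields only through products of the types already estimated, and the matter terms in the divergence identity used in (c) are of higher order. Hence Theorem~\ref{th:main} holds with the same proof. The list of moments now includes those of $\varphi$, $\mathcal A_0$ and $\mathcal A_i$, defined as in \eqref{eq:moments}.

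Now redefine each field by adding a smooth covariant function $Z$ of $\varphi$, $F$, the curvature and their derivatives. Assume that $Z$ has no constant term and no term linear in the undifferentiated $\varphi$. An example is $g_{\mu\nu}\to g_{\mu\nu}+c_1R_{\mu\nu}+c_2F_{\mu\alpha}F_\nu{}^\alpha$. In the chart of Theorem~\ref{th:main} all fields lie in $\F^1$. Every term of $Z$ contains a derivative or two factors, so $Z\in\F^2$. \emph{All moments of every stationary, asymptotically flat solution are therefore invariant under such redefinitions.} This extends the results of \cite{cano,ma} for corrected Kerr and Kerr-Newman black holes, and answers the question of \cite{ma} for this class of theories.

\section{Black holes in degenerate $f(R)$ theories}

The vacuum equations of $f(R)$ gravity are
\begin{equation}
f'(R)R_{\mu\nu}-\tfrac12f(R)g_{\mu\nu}+(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)f'(R)=0 .
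\end{equation}
If $f(0)=f'(0)=0$, every metric with $R=0$ is a solution.

\subsection{Kerr-Newman solution}

Let $\mathbf a=a\hat{\mathbf z}$. Define a radius $s$ and a unit vector $\bn$, with polar angles $(\theta,\phi)$, by $x=s\,\bn+\mathbf a\times\bn$. In Kerr-Schild form the Kerr-Newman metric is
\begin{equation}\label{eq:kn}
g_{\rm KN}=\eta+\frac{2Ms-\rho}{\Sigma}\,k\otimes k,\qquad k=dt+\bn\cdot dx,\qquad \Sigma=s^2+(\mathbf a\cdot\bn)^2 ,
\end{equation}
where $\rho$ replaces the squared charge and may have either sign. With $v=t+s$, the coordinates $(v,s,\theta,\phi)$ are ingoing Kerr coordinates. In them $k=dv-a\sin^2\theta\,d\phi$, and the vector dual to $k$ is $\partial_s$. The metric has $R=0$ and $R_{ss}=0$.

The quantities $s$, $\bn$ and $\Sigma$ are rotation covariant, jointly homogeneous in $(x,\mathbf a)$, and analytic for small $a/r$. Their terms of degree $j$ in $\mathbf a$ thus have spins at most $j$. It follows that $k\in\F^0$, $s/\Sigma\in\F^1$ and $1/\Sigma\in\F^2$. The chart is multipolar, and $\rho$ enters only through $\F^2$. The moments are therefore those of Kerr \cite{hansen,gursel},
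\begin{equation}\label{eq:kerr}
M_\ell+iJ_\ell=M(ia)^\ell ,
\end{equation}
as is known in the Einstein-Maxwell setting \cite{sotapo,bena}. In \cite{sm} the factor $M$ appears as $(M^2-\rho)^{1/2}$. That factor should be $M$: the boundary conditions imposed there give a mass potential $-M/r+O(r^{-2})$ for every $\rho$.

Because $\rho$ changes the Ricci tensor at order $r^{-4}$, equation \eqref{eq:kerr} shows that Theorem~\ref{th:main}(b) fails in degenerate theories. Part (a) fails too. For $a=0$ and any function $m(\bn)$, the metric $\eta+2m(\bn)r^{-1}k\otimes k$ has $R=0$, by \eqref{eq:ks} below (cf.\ \cite{sunny}). By the first paragraph of Appendix B, a multipolar chart would agree with this one up to an orthogonal transformation and $O(\log r)$. The term $2m(\bn)/r$ in $g_{00}$ would survive, so no multipolar chart exists unless $m$ is constant.

\subsection{Black holes with arbitrary moments}

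\begin{theorem}\label{th:hair}
Let $M>0$ and $M^2>a^2+\rho$. Prescribe the moments
\[
U_1=M/r,\qquad W_1=U_2=0,\qquad W_2=Maz/r^3 ,
\]
and arbitrary moments $U_n,W_n$ for all $n\ge3$. For any $r_1>0$ and $\delta>0$ there is a smooth stationary metric with $R=0$ such that

(i) it has a multipolar chart with exactly these moments;

(ii) for $0<s\le r_1$ it equals the Kerr-Newman black hole with parameters $(M',a,\rho)$, where $|M'-M|<\delta$.
\end{theorem}

No symmetry or growth condition is imposed on the moments. Since $\rho$ may be negative, the angular momentum is also unrestricted.

\emph{Proof.} The equation $R=0$ is scale invariant. Choose the unit of length so large that $r_1<1$ and $(M,a,\rho)$ is as close to zero as is needed below.

\emph{Step 1: reduction to an ordinary differential equation.} Call a symmetric tensor $p$ \emph{transverse} if $p(\partial_s,\cdot)=0$. Let $\Pi$ be the projection that deletes the $s$ components in Kerr coordinates. For small transverse $p$, the metric $\hat g=g_{\rm KN}+p$ has $\hat g(\partial_s,\cdot)=k$. Since $k(\partial_s)=0$ and $dk(\partial_s,\cdot)=0$, the vector $\partial_s$ is null, geodesic and affinely parametrised for $\hat g$.

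For such a vector, the scalar curvature of $g=\hat g+Hk\otimes k$ is exactly linear in $H$ (\cite{taub}; see also equation (8) of \cite{sunny}):
\begin{equation}\label{eq:ks}
R=\hat R+\hat\nabla_\mu\hat\nabla_\nu(Hk^\mu k^\nu)-\hat R_{ss}H
=\hat R+\sigma^{-1}\big(\partial_s^2y-\hat R_{ss}\,y\big).
\end{equation}
Here $\sqrt{-\hat g}=\sigma\sin\theta$ and $y=\sigma H$. Suppose that $\hat R_{ss}$ and $\sigma\hat R$ are $\Oi(s^{-5/2})$. Then the Volterra equation
\begin{equation}\label{eq:volt}
y(s,\bn)=\int_s^\infty(s'-s)\big(\hat R_{ss}\,y-\sigma\hat R\big)(s',\bn)\,ds'
\end{equation}
has a unique solution that is bounded at infinity. It depends smoothly on $\bn$ and on parameters, and it gives $R=0$. The term $Hk\otimes k$ does not change the determinant, so $g$ is Lorentzian. If $p$ vanishes for $s\le1$, then in that region
\begin{equation}\label{eq:inner}
y=y_1(\bn)\,s+y_0(\bn).
\end{equation}
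We must choose $p$ to produce the prescribed moments, with $y_0=0$ and $y_1$ constant.

\emph{Step 2: the far field.} Let $\m_*$ and $\m_{\rm K}$ be the formal series $\sum\m[U_n,W_n]$ for the prescribed moments and for the Kerr moments \eqref{eq:kerr}. For a vector $\bd$ with $|\bd|\le1$, form the series
\begin{equation}\label{eq:P}
P_{\bd}=\m_*(x-\bd/M)-\m_{\rm K}(x)+\K\xi .
\end{equation}
Appendix C shows that $\xi\in\F^0$ can be chosen to make $P_{\bd}$ transverse. This series is of class $\F^1$, satisfies $\Lin P_{\bd}=0$, and has coefficients polynomial in $\bd$. It begins at order two, with a term $D_{\bd}$ equal to $\m[\bd\cdot x/r^3,0]$ plus a gauge term. This term is linear in $\bd$ and independent of $(M,a,\rho)$, and $\Pi D_{\bd}-D_{\bd}=\Oi(r^{-3})$.

Let $\chi(s)$ be smooth, zero for $s\le1$ and one for $s\ge2$. Sum the series $P_{\bd}-\Pi D_{\bd}$ smoothly in $\bd$, apply $\Pi$, and multiply by $\chi(s/L)$, where $L$ is large. Call the result $T_{\bd,L}$. The series begins at order three. Therefore, as $L\to\infty$, $T_{\bd,L}$ and its $\bd$ derivatives tend to zero in every seminorm of the class $\Oi(r^{-5/2})$.

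\emph{Step 3: matching.} Choose smooth functions $\chi_1,\chi_2$, supported in $1<s<2$, with
\begin{equation}\label{eq:chi}
\int\chi_1\,ds=\int s\chi_2\,ds=1,\qquad \int s\chi_1\,ds=\int\chi_2\,ds=0 .
\end{equation}
For functions $w_1,w_2$ on the sphere, take the transverse tensor
\begin{equation}\label{eq:p}
p=(\chi_1w_1+\chi_2w_2)\,s^2g_{S^2}+\chi\,\Pi D_{\bd}+T_{\bd,L}.
\end{equation}
Since $R[g_{\rm KN}]=0$ and $\Lin D_{\bd}=0$, we have $\hat R=\Oi(r^{-5})$ and $\hat R_{ss}=\Oi(r^{-4})$, with or without the last term. Step 1 applies, and we define
\begin{equation}
\Psi_L(w_1,w_2,\mu,\bd)=(y_1-2\mu,\ y_0),\qquad \mu\in\mathbb R .
\end{equation}
Equation \eqref{eq:volt} is integrated at fixed $\bn$. The value of $\Psi_L$ at $\bn$ is thus a smooth function of $\bn$, $\mu$, $\bd$, and the derivatives of $w_1,w_2$ at $\bn$ up to second order. Fix $0<\alpha<1$. Take $w_1,w_2\in C^{2,\alpha}(S^2)$, where $w_1$ has no $\ell=0$ part and $w_2$ has no $\ell=1$ part. Then $\Psi_L$ is a smooth map from a neighbourhood of zero into $C^{0,\alpha}(S^2)\times C^{0,\alpha}(S^2)$.

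Let $\Psi_\infty$ be the map obtained by omitting $T_{\bd,L}$. It depends smoothly on $(M,a,\rho)$, and $\Psi_\infty(0)=0$. Appendix C shows that, for $M=a=\rho=0$, its derivative at zero is
\begin{equation}\label{eq:dpsi}
(w_1,w_2,\mu,\bd)\mapsto
\big(-\Delta_Sw_1-2\mu+\beta\,\bd\cdot\bn,\ \ (\Delta_S+2)w_2-6\,\bd\cdot\bn\big),
\end{equation}
where $\Delta_S$ is the Laplacian of the sphere and $\beta$ is a constant. This is an isomorphism: the second component determines $\bd$ and $w_2$, and the first then determines $\mu$ and $w_1$. It remains an isomorphism for small $(M,a,\rho)$, which we now fix.

By Step 2, $\Psi_L\to\Psi_\infty$ in $C^1$ near zero. The inverse function theorem gives, for large $L$, a zero of $\Psi_L$ that tends to the origin as $L\to\infty$. The equation $\Psi_L=0$ is a nonlinear second-order system for $(w_1,w_2)$. It is elliptic, because its principal part is close to $\mathrm{diag}(-\Delta_S,\Delta_S)$. Its $C^{2,\alpha}$ solution is therefore smooth \cite{morrey}.

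We have obtained a smooth metric $g$ with $R=0$. For $s\le1$ we have $p=0$ and $y=2\mu s$, so $g$ is \eqref{eq:kn} with mass $M'=M+\mu$. For $s\ge1$ the metric is uniformly close to $\eta$, so the event horizon is that of the Kerr-Newman core. Taking $L$ large proves (ii).

\emph{Step 4: the moments.} By construction $p\sim P_{\bd}$. For the Kerr metric, \eqref{eq:N1} shows that the spin $n-1$ part of each $h_n$ is annihilated by $\Lin$. By Lemma~\ref{lem:ker} and \S IV A, the tensor $g_{\rm KN}-\eta$ therefore equals $\m_{\rm K}$ plus an admissible gauge term, modulo $\F^2$. Adding \eqref{eq:P},
\begin{equation}\label{eq:hat}
\hat g-\eta=\m_*(x-\bd/M)+\K\xi'\quad\text{modulo }\F^2 ,
\end{equation}
with $\xi'$ admissible. In particular $\hat R\in\F^4$, and we saw that it begins at order five.

The operator acting on $H$ in \eqref{eq:ks} maps $\F^2$ into $\F^4$. On a term of order $n$ it acts as multiplication by $(n-1)(n-2)/r^2$, plus terms of higher order. Hence $R=0$ has a formal solution $H$ of class $\F^2$, beginning at order three. Let $\tilde H$ be its asymptotic sum. The difference $y-\sigma\tilde H$ satisfies \eqref{eq:volt} with $\sigma\hat R$ replaced by a function that is $\Oi(r^{-\infty})$, and so is itself $\Oi(r^{-\infty})$. Thus $Hk\otimes k\in\F^2$, and \eqref{eq:hat} holds for $g$ as well. In the chart translated by $\bd/M$, the moments are those of $\m_*$. This proves (i). \hfill$\square$

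\section{QPOs in microquasars}

The diskoseismology and kinematic resonance models used in \cite{johpsa,sm} express QPO frequencies through the orbital and epicyclic frequencies of the accretion disk. These depend only on the metric at the disk. In Theorem~\ref{th:hair}, take $\rho=0$ and let $r_1$ exceed the size of the disk. The frequencies are then exactly those of a Kerr black hole, while every moment with $\ell\ge2$ is arbitrary. In a degenerate theory, agreement of any number of QPOs with the Kerr prediction therefore says nothing about these moments. The bounds on $(a,\rho)$ obtained in \cite{sm} remain meaningful as constraints on the metric near the disk, but they do not test a relation among moments.

In a Lagrangian metric theory, by contrast, equation \eqref{eq:gr} excludes the Kerr-Newman metric with $\rho\neq0$ as a vacuum solution. It also shows that the gravitational force on a distant particle differs from that in GR, at equal moments, by a relative amount $O(r^{-5})$. The moments $M_2$, $J_3$ and $M_4$ enter at lower relative order, so they affect wide orbits just as they do in GR \cite{ryan}. This is an asymptotic statement and gives no error bound at the innermost stable orbit.

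\section{Discussion}

We have shown that ACMC coordinates need not be assumed, or found one solution at a time, in higher-curvature gravity. They exist whenever the Einstein operator is the leading part of the field equations. In the purely metric case the two families of moments then label the far field to all orders, and no third family is needed. When $f'(0)=0$, the moments may fail to exist and may fail to determine the far field. Where they do exist, the presence of a regular horizon imposes no relation among them.

Parts (b) and (c) of Theorem~\ref{th:main} concern asymptotic series. We do not claim that these converge, and the moments cannot detect exponentially decaying hair carried by massive modes. Nor does the theorem decide which moments belong to black holes in a regular theory. Scalar potentials and net magnetic charge lie outside \S III D. The solutions of Theorem~\ref{th:hair} are exact, but we have not examined their stability or whether they can form in collapse.

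\appendix

\section{Homogeneous solutions of the linear equations}

\emph{Proof of Lemma~\ref{lem:ker}.} Write $X_{00}=2U$, $X_{0i}=A_i$ and $X_{ij}=2U\delta_{ij}+\gamma_{ij}$. Equation \eqref{eq:L} splits into
\begin{equation}\label{eq:blocks}
(\Lin X)_{00}=-\Delta U,\qquad (\Lin X)_{0i}=\tfrac12(\curl\curl A)_i,\qquad
(\Lin X)_{ij}=-\delta_{ij}\Delta U+(\Lin_3\gamma)_{ij},
\end{equation}
where $\Lin_3$ is the linearised Ricci operator of Euclidean three-space. Thus $U$ is harmonic. The field $\curl A$ has order $n+1$ and vanishing curl and divergence. It therefore equals $2\nabla W$, where $W=-x\cdot\curl A/(2n)$ is harmonic. If $n=1$, then $W$ is a multiple of $1/r$, and it vanishes because a curl has no flux through a sphere.

The space $\mathbb R^3\setminus\{0\}$ is simply connected, so the curl-free field $A_i-\m_{0i}$ is a gradient $\partial_i\xi_0$. In three dimensions, $\Lin_3\gamma=0$ makes the linearised Riemann tensor vanish. Hence $\gamma_{ij}=2\partial_{(i}\xi_{j)}$ by Saint-Venant's theorem. This gives $X=\m[U,W]+\K\xi$.

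Since $\K\xi$ has order $n$, the field $(x\cdot\partial+n-1)\xi$ is a Killing vector of $\eta$ independent of $t$. It is thus a translation plus a rotation. On these two kinds of field, $x\cdot\partial+n-1$ has the eigenvalues $n-1$ and $n$. For $n\neq0,1$ we can subtract a Killing vector to make $\xi$ homogeneous. For $n=1$ only the translation cannot be removed, and it produces the logarithm.

For the last assertion, project $\xi$ onto spins at most $n-1$. For $n\ge2$ this gives $\xi\in\F^0$. For $n=1$ it leaves a logarithm only in $\xi^0$, and $d\log r\in\F^1$. \hfill$\square$

\emph{Proof of Lemma~\ref{lem:solve}.} Let $E_j$ be the finite-dimensional space of symmetric tensors of order $j$ with spins at most $n-2$. The integral of $X^{\mu\nu}Y_{\mu\nu}$ over the unit sphere is a nondegenerate pairing of $E_j$ with $E_{3-j}$. A vector field of order two has the same flux through every sphere, so its divergence integrates to zero over the unit sphere. We may therefore integrate by parts in this pairing.

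The linearised Einstein operator $\mathsf G$, which is the trace reverse of $\Lin$, is formally self-adjoint. Hence $\mathsf G(E_n)\subset E_{n+2}$ is the annihilator of the kernel of $\mathsf G$ on $E_{1-n}$. Let $Y$ belong to this kernel. By Lemma~\ref{lem:ker}, $Y=\m[U,W]+\K\zeta$ with $\zeta$ homogeneous. Here $U$ and $W$ are harmonic polynomials of degree $n-1$, so they have spin $n-1$. They are obtained from $Y$ by operations that commute with rotations, and $Y$ has no such spin. Thus $U=W=0$ and $Y=\K\zeta$.

The hypothesis $V[S]=0$ says that the trace reverse $\bar S$ is divergence-free. Integration by parts shows that $\bar S$ annihilates $Y$. Therefore $\bar S=\mathsf Gu$ for some $u\in E_n$, which is equivalent to $S=\Lin u$. \hfill$\square$

\section{Changes of multipolar chart}

Two charts are related by $t'=t+\tau(x)$ and $x'=\psi(x)$. Suppose that $h$ and $h'$ are $\Oi(r^{-1})$. The map $\psi$ is an isometry of the orbit-space metrics, so $\partial\psi$ and its inverse are bounded and $|\psi|$ is comparable to $r$. The transformation law of the Christoffel symbols, differentiated repeatedly, gives $\partial^2\psi=\Oi(r^{-2})$. Hence $\partial\psi$ tends to an orthogonal matrix, which we absorb into the second chart. Comparing the one-form $g(\partial_t,\cdot)/g(\partial_t,\partial_t)$ in the two charts gives $d\tau=\Oi(r^{-1})$. The transition is now $x^\mu\mapsto x^\mu+\xi^\mu$, with $\partial\xi=\Oi(r^{-1})$ and $\xi=O(\log r)$.

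Let both charts be multipolar. Suppose that $\xi=\Oi(r^{1-n+\delta})$ for every $\delta>0$, as is the case for $n=1$. Then, again for every $\delta>0$,
\begin{equation}
h-h'=\K\xi+\Oi(r^{-n-1+\delta}).
\end{equation}
The terms of order less than $n$ agree, and $X=h_n-h_n'$ equals $\K\xi$ up to the same error. By homogeneity, $\Lin X$, $X_{00}$ and the curl of $X_{0i}$ all vanish. Lemma~\ref{lem:ker} gives $X=\K\zeta$ with $\zeta$ admissible.

Second derivatives of any vector field $\xi$ are linear combinations of first derivatives of $\K\xi$. Thus $\partial^2(\xi-\zeta)=\Oi(r^{-n-2+\delta})$. Integrating twice from infinity gives $\xi-\zeta=c+\Oi(r^{-n+\delta})$, where the constant $c$ can be nonzero only if $n=1$. Absorb the translation $c$ and the admissible change $\zeta$ into the second chart. The latter does not alter the moments, and the hypothesis now holds for $n+1$. By induction all moments agree.

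Finally, a translation by $c$ adds $c\cdot\nabla(M/r)$ to $U_2$. If $M\neq0$, the condition $U_2=0$ can be met and fixes the origin. This proves Proposition~\ref{pr:unique}. \hfill$\square$

\section{The transverse gauge and the linearised matching equations}

To construct $\xi$ in \eqref{eq:P}, note that the leading term of the vector $\partial_s\in\F^0$ is $k_0=\partial_r-\partial_t$. For $\xi$ of order $n-1$, with $n\ge2$,
\begin{equation}\label{eq:gauge}
(\K\xi)_{\mu\nu}k_0^\nu=\frac{(1-n)\xi_\mu-\xi^\perp_\mu}{r}+\partial_\mu(\xi\cdot k_0),
\end{equation}
where $\xi^\perp$ is the part tangent to the spheres. Suppose that \eqref{eq:gauge} vanishes. Contraction with $k_0$ gives $2(1-n)\,\xi\cdot k_0=0$. Then $(1-n)\xi=\xi^\perp$, which forces $\xi=0$. The map \eqref{eq:gauge} commutes with rotations, so it is bijective on each finite-dimensional spin component.

We can therefore solve $P_{\bd}(\partial_s,\cdot)=0$ order by order, starting from $n=2$. By \eqref{eq:alg} the source at order $n$ has spins at most $n-1$, so $\xi\in\F^0$. The step $n=2$ involves only $k_0$ and $\m[\bd\cdot x/r^3,0]$. This gives the stated properties of $D_{\bd}$.

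To derive \eqref{eq:dpsi}, set $M=a=\rho=0$, so that $s=r$ and $\Pi D_{\bd}=D_{\bd}$. The linearised scalar curvature is $R_1[p]=\partial^\mu\partial^\nu p_{\mu\nu}-\Delta p^\mu{}_\mu$. The product $\hat R_{ss}y$ is of second order, so \eqref{eq:volt} and \eqref{eq:inner} give
\begin{equation}
y_1=\int r^2R_1\,dr,\qquad y_0=-\int r^3R_1\,dr .
\end{equation}
For $p_{ij}=w(\delta_{ij}-n_in_j)$ one finds
\begin{equation}
r^2R_1=-\partial_r(r^2\partial_rw)-\partial_r^2(r^2w)-\Delta_Sw .
\end{equation}
With $w=\chi_1w_1+\chi_2w_2$, integration by parts and \eqref{eq:chi} yield $y_1=-\Delta_Sw_1$ and $y_0=(\Delta_S+2)w_2$.

For $p=\chi D_{\bd}$, the function $R_1$ has compact support. By rotation covariance, $y_0$ and $y_1$ are multiples of $\bd\cdot\bn$. The integral $\int x^iR_1\,d^3x$ is unchanged when a gauge term or a compactly supported tensor is added to $p$. We may thus compute it with $p=\chi\,\m[U,0]$, where $U=\bd\cdot x/r^3$ and $R_1=-2\Delta(\chi U)$. Green's identity on a large sphere gives
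\begin{equation}
-\oint n^iy_0=\int x^iR_1\,d^3x=-2\oint r^2\big(x^i\partial_rU-n^iU\big)=8\pi d^i .
\end{equation}
Hence $y_0=-6\,\bd\cdot\bn$, which completes \eqref{eq:dpsi}.

\end{document}
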